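# Quantum hyperbolic invariants for $\mathfrak{sl}_n$ and $PGL_n(\mathbb C)$-characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge2$ and odd $N\geq 3$ we construct quantum hyperbolic invariants of a link in a closed oriented 3-manifold with a flat $SL_n(\mathbb C)$-bundle, or a flat $PGL_n(\mathbb C)$-bundle if $\gcd(N,n)=1$. For $n=3$ they extend Karemera's invariants, which are defined only for special $N$ and for real cohomology classes. We show that Karemera's invariants do not depend on the cohomology class, whereas the new invariants do depend on the flat bundle.

## 1. Introduction

Throughout, $M$ is a closed connected oriented 3-manifold and $L\subset M$ is a nonempty link. The integer $N\ge 3$ is odd and $\omega$ is a primitive $N$th root of unity. Put $\nu=N$ if $3\nmid N$, and $\nu=3N$ otherwise. The symbol $\doteq$ means equality up to a $\nu$th root of unity.

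### Previous results

Following Kashaev [Ka], Baseilhac and Benedetti [BB] constructed $\mathfrak{sl}_2$ invariants of $(M,L,\rho)$ for $\rho:\pi_1M\to PSL_2(\mathbb C)$, and predicted generalizations to other semisimple groups. Geer, Kashaev and Turaev [GKT] gave a categorical framework for such state sums.

Using that framework, Karemera [Kar] constructed an $\mathfrak{sl}_3$ invariant $K_N(M,L,\Phi)$, defined up to powers of $\omega$. Here $\Phi\in H^1(M;\mathbb R)$, $3\nmid N$, and $N\mid t^2+t+1$ for some integer $t$. The extension to $PSL_2(\mathbb C)$-characters is left open there.

Other higher-rank constructions concern different objects. Those of [GP] use connections in the solvable dual group, and those of [KR] concern tangle complements. The recent work on cyclic dilogarithm invariants [GY, Is, Mc] is in rank one. To my knowledge, quantum hyperbolic invariants of $(M,L,\rho)$ for general $\rho$ have not been constructed for any $n\ge3$.

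### New results

The number $Z_{n,N}$ is defined in (5.3). It is a finite sum with $\binom{n+1}3$ cyclic quantum dilogarithms per tetrahedron.

**Theorem A.** *Let $n\ge2$ and $\rho:\pi_1M\to PGL_n(\mathbb C)$. Assume that $\gcd(N,n)=1$ or that $\rho$ lifts to $SL_n(\mathbb C)$. Up to $\doteq$, the number $Z_{n,N}(M,L,\rho)$ depends only on $M$, the isotopy class of $L$ and the conjugacy class of $\rho$. For the unknot in $S^3$ it is $\doteq1$.*

*The power $Z_{n,N}^\nu$ is a regular function on the reduced $SL_n(\mathbb C)$-character variety. If $\gcd(N,n)=1$, the same holds for $PGL_n(\mathbb C)$.*

For $\Phi\in H^1(M;\mathbb R)$, let $\rho_\Phi$ be the composite $\pi_1M\to\mathbb R\subset PSL_2(\mathbb C)\to PGL_3(\mathbb C)$. Here $\mathbb R$ is the group of translations and the last map is the irreducible representation.

**Theorem B.** *Let $3\nmid N$ and $N\mid t^2+t+1$. For each $(M,L)$ there is a sign $\varepsilon$, independent of $\Phi$, such that*
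$$K_N(M,L,\Phi)\doteq\varepsilon\,N^{-4}Z_{3,N}(M,L,\rho_\Phi).$$
*Moreover, $K_N(M,L,\Phi)\doteq K_N(M,L,0)$ for all $\Phi$.*

Thus Karemera's invariant extends, with the same phase ambiguity, to all $PGL_3(\mathbb C)$-characters. This includes the extension to $PSL_2(\mathbb C)$-characters asked for in [Kar]. Unlike $K_N$, the extension depends on the flat bundle.

**Theorem C.** *Let $\gcd(N,n)=1$ and $p\geq1$. Let $L$ be the union of the cores of the two Heegaard solid tori of the lens space $M=L(p,1)$. Let $\rho$ send the standard generator to $\operatorname{diag}(d_1,\dots,d_n)\in SL_n(\mathbb C)$. If every $d_i$ is the $N$th power of a $p$th root of unity, then*
$$|Z_{n,N}(M,L,\rho)|=N^{n(n-1)/2}\gcd(p,N)^{(n-1)/2}.$$
*Otherwise $Z_{n,N}(M,L,\rho)=0$.*

### Method and credits

We pair a product of dilogarithm vectors with a covector determined by the lattice of gluing equations. For $n=2$, this is the shape of the formula of Dimofte and Garoufalidis [DG] for cusped manifolds. The covector has a sign ambiguity, which we remove with an auxiliary real solution.

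The flag coordinates come from [FG, BFG, GGZ], and their symplectic properties are known [Ne, GZ]. The decomposition of a higher-rank 2–3 move into pentagons appears in [DGG]. The cyclic pentagon identity, and the use of determinants to normalize it, go back to Baxter and to Faddeev and Kashaev [FK]. We prove the versions needed here. The 3-manifold topology that we quote is listed as (T1)–(T3) in Section 5.

## 2. Covectors attached to Lagrangian lattices

Put $h=(N-1)/2$ and $q=\omega^{h+1}$, so that $q^2=\omega$. Let $J_1$ be the lattice generated by $e_0,e_1,e_2$, with indices mod 3, subject to $e_0+e_1+e_2=0$. It carries the symplectic form $\langle e_i,e_{i+1}\rangle=1$. On the space $H_1$ of complex functions on $\mathbb Z_N=\mathbb Z/N$, set
$$T_{ae_0+be_1}f(k)=q^{a(2k-b)}f(k-b).$$
For $J=J_1^{\,d}$ and $H=H_1^{\otimes d}$ we obtain unitary operators $T_u$, $u\in J$, with $T_uT_v=q^{\langle u,v\rangle}T_{u+v}$. The $T_u$ with $u\in J/NJ$ form a basis of $\operatorname{End}H$.

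### The Weil representation

For $\theta\in Sp(J)$ there is an operator $W(\theta)$, unique up to a scalar, with $W(\theta)T_uW(\theta)^{-1}=T_{\theta u}$. It commutes up to sign with the parity operator $f(k)\mapsto f(-k)$. The sign is $+$ because parity has trace 1.

The even subspace has dimension one more than the odd subspace. We can therefore normalize $W(\theta)$ uniquely by requiring equal determinants on the two subspaces. Then $W$ is a unitary representation, and $W(\theta\oplus\theta')=W(\theta)\otimes W(\theta')$. The normalization also gives:

**(W)** If an operator of order dividing $N$ implements $\theta$, then it is $\doteq W(\theta)$.

This applies to multiplication by $q^{k^TQk}$, for $Q$ an integral symmetric matrix, and to elementary substitutions of variables. Also, $W(-1)$ on $H_1$ is $(-1)^h$ times parity. These three kinds of elements generate the stabilizer of the lattice $\Lambda_0$ spanned by the $d$ copies of $e_0$. So, with $\mathrm{ev}_0$ denoting evaluation at 0,
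$$\mathrm{ev}_0\,W(\theta)\doteq\det(\theta|\Lambda_0)^h\,\mathrm{ev}_0\qquad\text{if }\theta\Lambda_0=\Lambda_0.\tag{2.1}$$

Define $\mathfrak g$ by $\mathfrak g^2=(-1)^hN$ and $\mathfrak g^N=\det(\omega^{-jk})_{j,k}$. This is possible because the square of that determinant is $(-1)^hN^N$. Up to sign, $\mathfrak g$ is the quadratic Gauss sum. Let $R\in Sp(J_1)$ be given by $Re_i=e_{i+1}$. If $3\nmid N$, then
$$\det W(R)=\omega^{\binom N3}=\prod_{j\in\mathbb Z_N}q^{j^2}=1.\tag{2.2}$$
For the first term, use $R^3=1$ and the fact that $W(SL_2(\mathbb Z))$ is generated by elements of order dividing $N$. Checking the intertwining relations and comparing determinants gives
$$W(R)f(k)\doteq\mathfrak g^{-1}\sum_jq^{-2kj-j^2}f(j).\tag{2.3}$$

If $3\mid N$, the numbers in (2.2) are cube roots of unity. They enter only into $N$th powers of normalizing constants, so every statement written with $\doteq$ remains true. We therefore write the determinant computations as if $3\nmid N$.

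### Orienting a Lagrangian lattice

Let $\Lambda=\Lambda^\perp\subset J$. Given a basis of $\Lambda$, choose $\theta\in Sp(J)$ carrying it to the standard basis of $\Lambda_0$. The covector $\mathrm{ev}_0W(\theta)$ has norm 1 and spans the covectors fixed by all $T_\lambda$, $\lambda\in\Lambda$. By (2.1) it depends, up to $\doteq$, only on the orientation of the basis. Reversing the orientation multiplies it by $(-1)^h$.

A *reference form* is a nonzero form $\Xi=\xi_1\wedge\dots\wedge\xi_d$ on $J_{\mathbb R}$ whose kernel $\ell=\bigcap\ker\xi_i$ is Lagrangian. It orients $\Lambda$ as follows. Take a basis $b_1,\dots,b_d$ of $\Lambda_{\mathbb R}$ such that $b_1,\dots,b_r$ is a basis of $\Lambda_{\mathbb R}\cap\ell$. Choose $b_i^*$ with $\langle b_i^*,b_j\rangle=\delta_{ij}$ for $i,j\le r$. Call the basis *positive* if
$$\Xi(b_1^*,\dots,b_r^*,b_{r+1},\dots,b_d)>0 .$$
These $d$ vectors are independent modulo $\ell$, and the $b_i^*$ are unique modulo $\Lambda_{\mathbb R}+\ell$. A change of the $b_i$, $i\le r$, changes the $b_i^*$ by a matrix whose determinant has the same sign. Hence the orientation is well defined.

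Write $\Gamma_{\Lambda,\Xi}$ for the resulting covector. Up to $\doteq$, it is $Sp(J)$-equivariant and multiplicative under direct sums. It is unchanged if the summands of $J$ and the $\xi_i$ are renumbered together.

**Lemma 1 (reduction).** *Let $J'=J\oplus J_1$, and let $\theta\in Sp(J')$ send $\epsilon$ to $e_0\in J_1$. Let $\pi:\epsilon^\perp\to J$ be $\theta$ followed by projection, and put $\Pi=(1\otimes\mathrm{ev}_0)W(\theta)$. Then $\Pi T_u=T_{\pi u}\Pi$ for $u\in\epsilon^\perp$.*

*Let $\Lambda'\ni\epsilon$ be Lagrangian and put $\Lambda=\pi\Lambda'$. Suppose that reference forms $\Xi',\Xi$ satisfy*
$$\Xi'(u_1,\dots,u_d,\epsilon)=\sigma\,\Xi(\pi u_1,\dots,\pi u_d)\qquad(u_i\in\epsilon^\perp)$$
*with $\sigma=\pm1$. Then $\Gamma_{\Lambda',\Xi'}\doteq\sigma^h\,\Gamma_{\Lambda,\Xi}\circ\Pi$.*

*Proof.* The first statement is immediate. We have $\theta\Lambda'=\Lambda\oplus\mathbb Ze_0$. The hypothesis gives $\epsilon\notin\ell'$. So $\ell'\cap\epsilon^\perp$ has dimension $d$, and $\pi$ maps it isomorphically onto $\ell$. Hence $\pi$ identifies $\Lambda'_{\mathbb R}\cap\ell'$ with $\Lambda_{\mathbb R}\cap\ell$. Lifting the $b_i^*$ to $\epsilon^\perp$, we see that a lifted positive basis of $\Lambda$, followed by $\epsilon$, has sign $\sigma$. ∎

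## 3. The dilogarithm vector

A *triple* is a point $X=(X_0:X_1:X_2)$ with all $X_i\ne0$ and $\sum X_i=0$. It defines a character $y$ of $J_1$ by $y(e_i)=X_{i+1}/X_{i+2}$.

Let $c\in\mathbb Z^3$ satisfy $\sum c_i=1$, and let $\eta$ be a character with $\eta^N=y$. Put
$$w_i=-q^{c_i}\eta(e_i),\qquad \hat w_i=w_iT_{e_i},\qquad m_i=\frac{X_i}{X_0^{c_0}X_1^{c_1}X_2^{c_2}}.$$
Then $w_0w_1w_2=-q$ and $\hat w_{i+2}^{-1}=-\hat w_{i+1}\hat w_i$. Define $\psi=\psi(X,c,\eta)\in H_1$, up to an $N$th root of unity, by
$$\psi(k+1)=w_1(1-w_0\omega^k)\psi(k),\qquad\prod_k\psi(k)=m_0^h.\tag{3.1}$$
The recursion is periodic because $w_1^N(1-w_0^N)=1$. This is the cyclic quantum dilogarithm.

**Lemma 2.**

1. *$(\hat w_i+\hat w_{i+1}^{-1})\psi=\psi$ for every $i$.*
2. *$D_i:=\det(\psi,T_{e_i}\psi,\dots,T_{e_i}^{N-1}\psi)$ equals $(-1)^h\mathfrak g^Nm_i^h$.*
3. *$W(R)\psi$ is, up to $\doteq$, the vector attached to the cyclically permuted data.*
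4. *$T_v\psi(X,c,\eta)\doteq\psi(X,c,\eta\,\omega^{\langle v,\cdot\rangle})$.*
5. *Let $\psi'$ have the mirror data $X'=(X_0:X_2:X_1)$, $c'=(2-c_0,-c_2,-c_1)$ and $\eta'(e_i)=\eta(e_{-i})^{-1}$. Then $\psi(k)\psi'(-k)\doteq q^{k^2}$ as functions of $k$.*

*Proof.* (1) For $i=0$ this is the recursion. Multiplying the equation for $i$ by $\hat w_{i+1}$ gives the equation for $i+1$.

(2) Clearly $D_0=\det(\omega^{jk})\,m_0^h$, which is the claim for $i=0$. The recursion gives
$$\hat w_1^{-j}\psi=\prod_{0\le l<j}(1-\omega^l\hat w_0)\psi .$$
So $(\hat w_1^{-j}\psi)_j$ and $(\hat w_0^{j}\psi)_j$ differ by a triangular matrix of determinant $(-1)^h\omega^{\binom N3}$. The permutation $j\mapsto-j$ has sign $(-1)^h$. Hence
$$D_1=(w_0w_1)^{Nh}D_0=(X_1/X_0)^hD_0 .$$
By (1), the same argument applies to $W(R)^{-1}\psi$. It gives $D_2=(X_2/X_1)^hD_1$.

(3) This follows from (1), (2) and (2.2).

(4) Conjugate (1) by $T_v$, which preserves the product of the coordinates.

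(5) We have $w_0'=\omega/w_0$ and $w_1'=1/w_2$. So the ratio of consecutive values of $\psi(k)\psi'(-k)$ is $-w_0w_1w_2\omega^k=q^{2k+1}$. The product of all values is $(m_0m_0')^h=1$. ∎

## 4. Systems and elementary moves

Consider finite sets $\mathcal P$ of *points* and $\mathcal C$ of *cells*. Each cell $A$ has three cyclically ordered pairs of points $A_0,A_1,A_2$. It also carries a triple $X$, a real triple $X^\circ$, and a charge $c$ as in Section 3. A superscript $\circ$ marks quantities computed from $X^\circ$.

Put $J=J_1^{\mathcal C}$, and write $A_i$ also for the generator $e_i$ of the summand $A$. Set
$$\partial P=\sum_{A_i\ni P}A_i,\qquad E=\sum_{P}\mathbb Z\,\partial P,\qquad\Lambda=E^\perp .$$
These data form a *system* $\Sigma$ if:

- **(S1)** $E$ is isotropic of rank $|\mathcal C|$, so that $\Lambda$ is Lagrangian and is the saturation of $E$;
- **(S2)** $y|_\Lambda$ has finite order prime to $N$.

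A *root* is a character $\eta$ of $J$ such that $\eta^N=y$ and $\eta|_\Lambda$ has finite order prime to $N$. Roots exist because $\Lambda$ is a direct summand. Any two agree on $\Lambda$, so they differ by $\omega^{\langle\lambda,\cdot\rangle}$ for some $\lambda\in\Lambda$.

Let $\xi_A$ be the linear form on the summand $A$ with $\xi_A(A_i)=m^\circ_{A,i}$, and let $\Xi=\bigwedge_A\xi_A$. Define
$$[\Sigma]=\Gamma_{\Lambda,\Xi}\Big(\bigotimes_{A\in\mathcal C}\psi_A\Big).$$
By Lemma 2(3),(4), this is independent, up to $\doteq$, of the root and of which pair in each cell is numbered 0.

**Lemma 3.** *Replacing $c$ by $c+\langle\lambda,\cdot\rangle$, with $\lambda\in\Lambda$, multiplies $[\Sigma]$, up to $\doteq$, by an $N$th root of $\big(\operatorname{sgn}y^\circ(\lambda)/y(\lambda)\big)^h$. In particular the absolute value of $[\Sigma]$ is unchanged.*

*Proof.* A change of root undoes the change in the $w_i$. In the cell $A$, each $m_i$ is divided by $y(\lambda_A)$, and $\xi_A$ is divided by $y^\circ(\lambda_A)$. ∎

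### The pentagon

Take vectors in a plane with nonzero $2\times2$ minors $p_{ij}$. An oriented tetrahedron $(i,j,k,l)$ defines a cell whose points are its six edges. Its pairs and triple are
$$ij|kl,\quad ik|lj,\quad il|jk;\qquad X=(p_{ij}p_{kl}:p_{ik}p_{lj}:p_{il}p_{jk}).\tag{4.1}$$
A *pentagon move* $\Sigma\to\Sigma'$ makes the replacement of cells
$$A=(3,0,1,2),\ B=(4,1,0,2)\quad\longrightarrow\quad\alpha=(3,0,4,2),\ \beta=(3,2,4,1),\ \gamma=(3,0,1,4).$$
We require the following.

- The new point $34$ lies in no other cell.
- The five triples $X$ come from five vectors in $\mathbb C^2$, and the five $X^\circ$ from five vectors in $\mathbb R^2$.
- The total charge at each of the nine old points is preserved, and the total charge at $34$ is 2.

**Lemma 4.** *If one of $\Sigma,\Sigma'$ is a system, so is the other, and $[\Sigma']\doteq[\Sigma]$.*

*Proof.* **Lattices.** Put $\epsilon=\partial'(34)=\alpha_1+\beta_1+\gamma_2$. Define $\Pi:H_\alpha\otimes H_\beta\otimes H_\gamma\to H_A\otimes H_B$ by
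$$\Pi f(k,l)=\mathfrak g^{-1}\omega^{kl}\sum_jq^{-j^2}f(k-j,l-j,j).$$
By (W) and (2.3), this has the form required in Lemma 1. Indeed, $\theta$ is a shear, followed by $R$ on the third summand and by the transformation implemented by $\omega^{kl}$. The map $\pi$ has kernel $\mathbb Z\epsilon$ and is given by
$$\begin{aligned}\alpha_0+\gamma_0&\mapsto A_0,&\beta_2+\gamma_1&\mapsto A_1,&\alpha_2+\beta_0&\mapsto A_2,\\ \beta_0+\gamma_0&\mapsto B_0,&\alpha_2+\gamma_1&\mapsto B_1,&\beta_2+\alpha_0&\mapsto B_2.\end{aligned}\tag{4.2}$$
Thus $\pi\partial'P=\partial P$ for every old point, and $E'=\pi^{-1}E$.

By (4.1), the cross-ratios $w_i^N$ multiply according to (4.2), and their product around $34$ is 1. So $y'=\pm y\circ\pi$ on $\epsilon^\perp$. This proves the first assertion.

For a root of $\Sigma'$ we have $w_{\alpha,1}w_{\beta,1}w_{\gamma,2}=\omega$. Setting $w_{A,0}=w_{\alpha,0}w_{\gamma,0}$, and so on according to (4.2), defines a root of $\Sigma$.

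**Vectors.** Write $\hat\alpha_i$ for $\hat w_{\alpha,i}$, and similarly for $\beta$ and $\gamma$. Let $\psi'=\psi_\alpha\otimes\psi_\beta\otimes\psi_\gamma$. Lemma 2(1) and the identity $\hat\gamma_1^{-1}=-\omega^{-1}\hat\gamma_2\hat\gamma_0$ give
$$(\hat\alpha_0\hat\gamma_0+\hat\beta_2^{-1}\hat\gamma_1^{-1}-1)\psi'=-(\hat\gamma_0\hat\alpha_1^{-1}+\hat\gamma_1^{-1}\hat\beta_1)\psi'=(T_\epsilon-1)\hat\gamma_0\hat\alpha_1^{-1}\psi'.$$
The right side is killed by $\Pi$. So $\Pi\psi'$ satisfies the recursion for $\psi_A$, and by symmetry the one for $\psi_B$. Hence $\Pi\psi'=\zeta\,\psi_A\otimes\psi_B$ for a scalar $\zeta$. Explicitly,
$$\mathfrak g^{-1}\sum_j\psi_\alpha(k-j)\,q^{-j^2}\psi_\gamma(j)\,\psi_\beta(l-j)=\zeta\,\psi_A(k)\,\omega^{-kl}\,\psi_B(l).$$
Take determinants of these matrices in $(k,l)$. Lemma 2(2) gives
$$\zeta^N=\sigma^h,\qquad\sigma=\frac{m_{\alpha,1}m_{\beta,1}m_{\gamma,0}}{m_{A,0}m_{B,0}}.$$
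The numerators of the $m_i$ contribute $\pm p_{34}^2$ to $\sigma$. By the charge conditions, their denominators contribute $\pm p_{34}^{-2}$. So $\sigma$ is a sign independent of the five vectors. In particular $\sigma=\sigma^\circ$, and $\zeta\doteq\sigma^h$.

**Reference forms.** Vary the five real vectors. On the three new cells, $\sum d\log p_{ij}\,\partial'(ij)$ lies in $\epsilon^\perp$ and is killed by $\xi_\alpha,\xi_\beta,\xi_\gamma$. The images of these vectors under $\pi$ fill $\ker\xi_A\oplus\ker\xi_B$, because the cross-ratios of $A$ and $B$ vary independently.

Hence, on $\epsilon^\perp$, the form $(\xi_\alpha\wedge\xi_\beta\wedge\xi_\gamma)(u,v,\epsilon)$ is a multiple of $(\xi_A\wedge\xi_B)(\pi u,\pi v)$. Take $u=\alpha_1$, for which $\pi u=A_1+B_0$, and $v=\alpha_0+\gamma_0$. The two forms equal $-m^\circ_{\alpha,1}m^\circ_{\beta,1}m^\circ_{\gamma,0}$ and $-m^\circ_{A,0}m^\circ_{B,0}$. So the multiple is $\sigma$.

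Lemma 1 now gives $[\Sigma']\doteq\sigma^{2h}[\Sigma]=[\Sigma]$. ∎

### Cancellation

**Lemma 5.** *Let a system $\Sigma'$ contain cells $A,B$, each with six distinct points, such that*
$$A_0=\{P,Q\},\quad B_0=\{P,Q'\},\quad A_1=B_2,\quad A_2=B_1$$
*as pairs of points. Suppose that $P$ lies in no other cell, and that the data $X,X^\circ,c$ of $B$ mirror those of $A$ as in Lemma 2(5). Delete $A$, $B$ and $P$, and identify $Q$ with $Q'$. The result is a system $\Sigma$, and*
$$[\Sigma']\doteq[\Sigma]\ \text{ if }Q\ne Q',\qquad[\Sigma']\doteq\mathfrak g\,[\Sigma]\ \text{ if }Q=Q'.$$

*Proof.* In the lattice $J'$ put $\epsilon=A_0+B_0=\partial' P$ and $\mu=A_1+B_2$. Then $y(\epsilon)=y(\mu)=1$. The vector of every point other than $Q,Q'$ is orthogonal to $\mu$. If $Q=Q'$, then $\mu\in\Lambda'$. Otherwise $\langle\partial' Q,\mu\rangle=1=-\langle\partial' Q',\mu\rangle$. In both cases there is a root with $\eta(\epsilon)=\eta(\mu)=1$.

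Apply Lemma 1 with $\Pi f(k)=q^{-k^2}f(k,-k)$. Here $\pi A_0=e_0$ and $\pi\mu=e_1$. By Lemma 2(5), $\Pi(\psi_A\otimes\psi_B)$ is $\doteq$ the constant function $\mathbf 1$. The form $(\xi_A\wedge\xi_B)(\cdot,\epsilon)$ takes the values 1 and 0 on $A_0$ and $\mu$. Therefore
$$[\Sigma']\doteq\Gamma_{\Lambda'',\Xi''}(\psi\otimes\mathbf 1),\qquad\Lambda''=\pi\Lambda'\subset J\oplus J_1,\quad\Xi''=\Xi\wedge\langle\cdot,e_1\rangle,$$
where $J,\Xi,\psi$ refer to the remaining cells.

Suppose $Q=Q'$. Then $\Lambda''=\Lambda\oplus\mathbb Ze_1$ for a Lagrangian $\Lambda\subset J$, and $e_1$ is a positive basis of $\mathbb Ze_1$. By (2.3), the last summand contributes $\mathrm{ev}_0W(R)^{-1}\mathbf 1\doteq\mathfrak g$.

Suppose $Q\ne Q'$, and write $\pi\partial' Q=v+e_0$ with $v\in J$. Consider the symplectic map
$$e_0\mapsto e_0-v,\qquad e_1\mapsto e_1,\qquad u\mapsto u+\langle v,u\rangle e_1\quad(u\in J).$$
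It preserves $\Xi''$ and carries $\Lambda''$ to a lattice $\Lambda\oplus\mathbb Ze_0$. It is implemented by the operator acting as $T_{kv}$ on the $\omega^k$-eigenspace of $T_{e_1}$. This operator has order dividing $N$ and fixes $\psi\otimes\mathbf 1$. The basis $e_0$ is positive, so the last summand contributes $\mathrm{ev}_0\mathbf 1=1$.

In both cases $\Lambda$ is the projection of $\Lambda'\cap\mu^\perp$ to $J$. It is therefore spanned over $\mathbb Q$ by the vectors of the points of $\Sigma$, which gives (S1). The $A,B$-components of $\Lambda'\cap\mu^\perp$ lie in $\mathbb Z\epsilon+\mathbb Z\mu$. So (S2) holds and $\eta|_J$ is a root. ∎

## 5. Definition of the invariant

An *H-triangulation* $\mathcal T$ of $(M,L)$ is a triangulation in which every edge has distinct endpoints and $L$ is a subcomplex containing all vertices.

A *charge* on $\mathcal T$ assigns integers with sum 1 to the three pairs of opposite edges of each tetrahedron. The sum around an edge must be 0 if the edge lies in $L$, and 2 otherwise. A charge has a class $[c]\in H^1(M;\mathbb Z/2)$.

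We use the following facts from [BB, §4], which builds on [Ne]; see also [GKT].

- **(T1)** H-triangulations exist. Any two are connected, through H-triangulations, by 2–3 moves, bubble moves and their inverses. The central edge of a 2–3 move is not in $L$. A bubble move opens a face $012$ with $01\subset L$ and inserts two tetrahedra $0123$ glued along their faces at the new vertex 3. It reroutes $L$ through $03$ and $31$.
- **(T2)** Charges with $[c]=0$ exist. Any two differ by an integral combination of vectors $d(e)$ indexed by the edges. In a tetrahedron containing $e$, the vector $d(e)$ takes the values $0,1,-1$ on the three pairs in cyclic order, starting with the pair containing $e$. It vanishes on the other tetrahedra.
- **(T3)** A charge can be carried through a 2–3 or bubble move without changing its class or its values on the unaffected tetrahedra.

### Points and cells

The *points* of a tetrahedron are the $P\in\mathbb Z_{\ge0}^4$ with coordinate sum $|P|=n$, other than the four corners. We place $P$ at barycentric coordinates $P/n$ and identify points that coincide in $M$.

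Write $[i]$ for the $i$th unit vector and $[ij]=[i]+[j]$. A tetrahedron has one *cell* for each $s\in\mathbb Z^4_{\ge0}$ with $|s|=n-2$. The points of this cell are the $s+[ij]$. They are paired and cyclically ordered as in (4.1), using the orientation of $M$.

Sum the function $P\mapsto P_iP_j$ over each of the three pairs of a cell. The sum over the pair $ij|kl$ exceeds each of the other two by 1. Hence, within one tetrahedron,
$$\sum_PP_iP_j\,\partial P\quad\text{has component }ij|kl\text{ in every cell.}\tag{5.1}$$

**Lemma 6.** *Condition (S1) holds, and every prime factor of $[\Lambda:E]$ divides $n$.*

*Proof.* **Isotropy.** A cell contributes to $\langle\partial P,\partial P'\rangle$ only if $P=r+[j]$ and $P'=r+[k]$ with $j\neq k$, and the cell is $r-[i]$ with $i\ne j,k$. The contribution is the orientation sign of $(i,j,k,l)$. If $r_i,r_l>0$, the cells $r-[i]$ and $r-[l]$ cancel. If $r_i>0=r_l$, the contribution cancels with that of the tetrahedron across the face $ijk$. So $E$ is isotropic and has rank at most $|\mathcal C|$.

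**Rank.** Let $V$ be the vertex set. If there are $\tau$ tetrahedra, there are $2\tau$ faces and $|V|+\tau$ edges. Counting points gives
$$|\mathcal P|=|\mathcal C|+(n-1)|V|.$$
It therefore suffices to show that $\dim\ker\partial\le(n-1)|V|$ over any field in which $n\ne0$.

An element of $\ker\partial$ is a function $f$ on $\mathcal P$ whose three pair sums agree in each cell. Work in one tetrahedron and extend $f$ by zero to the corners. For $|r|=n-1$, the condition says that $f(r+[j])-f(r+[k])$ depends only on $(r_j,r_k)$. Call it $f_{jk}(r_j,r_k)$. Then
$$f_{ij}(r_i,r_j)+f_{jk}(r_j,r_k)+f_{ki}(r_k,r_i)=0 .$$
Choose $u_i(0)$ with $f_{ij}(0,0)=u_i(0)-u_j(0)$, and put $u_j(a)=f_{ji}(a,0)+u_i(0)$. The displayed identity shows that this is independent of $i$, and that $f_{jk}(a,b)=u_j(a)-u_k(b)$. Summing these differences gives
$$f(P)=\sum_i\phi_i(P_i),\qquad\phi_i(0)=0 .$$
An additive constant has been absorbed here by using $\sum P_i/n=1$.

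The three functions $\phi_i$ on $\{0,\dots,n-1\}$ belonging to a face are determined by $f$ on that face. To see this, suppose $f$ vanishes there. The edge points show that the three functions equal one function $\phi$, with $\phi(a)=-\phi(n-a)$. The interior points give $\phi(a+b)=\phi(a)+\phi(b)$ for $a+b<n$. So $n\phi(1)=0$ and $\phi=0$.

Vertex links are connected, so $\phi_i$ depends only on the vertex of $\mathcal T$. The bound follows. ∎

### Triples

A *decoration* is a $\rho$-equivariant assignment of a complete flag in $\mathbb C^n$ to each vertex of the universal cover $\widetilde{\mathcal T}$. Choose a basis adapted to each flag $F_i$. Let $\Delta(P)$ be the determinant formed from the first $P_i$ basis vectors of each $F_i$.

The decoration is *generic* if all $\Delta(P)\neq0$. Each tetrahedron has four distinct vertices in $M$, so generic decorations form a nonempty Zariski open subset of a product of $|V|$ flag varieties.

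For a cell $s$, the four flags induce four lines in the plane $\mathbb C^n/\sum F_i^{s_i}$. Their minors are $p_{ij}=\pm\Delta(s+[ij])$. Define the triple $X$ of the cell by (4.1).

Next choose distinct real *labels* $x_v$ for $v\in V$. Define $X^\circ$ by (4.1) with $p_{ij}=x_j-x_i$.

The triples $X^\circ$ also come from flags. In the dual of the space of polynomials of degree $<n$, take the *osculating flag* given by the successive Taylor coefficients at $x_v$. The confluent Vandermonde formula gives $\Delta(P)=\pm\prod_{i<j}(x_j-x_i)^{P_iP_j}$. By (5.1), the resulting triples are the $X^\circ$. Here, and again below, we use that the signs of three nonzero terms with sum zero are determined up to a common sign.

For a finitely supported lattice vector $u$ on $\widetilde{\mathcal T}$, the definition of $y$ reads
$$y(u)=\pm\prod_P\Delta(P)^{\langle u,\partial P\rangle},\tag{5.2}$$
with a sign that does not depend on the flags. The isotropy computation is local and so holds on $\widetilde{\mathcal T}$. Therefore
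$$y=y^\circ\ \text{ on }E,\text{ with values }\pm1 .$$

If $\gcd(N,n)=1$, this and Lemma 6 give (S2). If $\rho$ lifts to $SL_n(\mathbb C)$, choose the bases equivariantly. Then (5.2) holds on $\mathcal T$ itself, so $y(\Lambda)\subset\{\pm1\}$ and (S2) holds again.

Choose a charge with $[c]=0$ and give each cell the charge of its tetrahedron. We obtain a system $\Sigma$, and define
$$Z_{n,N}(M,L,\rho)=\mathfrak g^{\,n^2-1-\binom n2|V|}\;[\Sigma].\tag{5.3}$$

## 6. Proof of Theorem A

### Step 1: the charge

By (5.1), adding $d(e)$ changes the cell charges by $\langle\lambda,\cdot\rangle$, where $\lambda=\sum P_iP_j\,\partial P$. Here $e=ij$, and $P$ runs over the points whose smallest containing simplex has $e$ as an edge. Since $\lambda\in E$, we have $y(\lambda)=y^\circ(\lambda)=\pm1$. By Lemma 3 and (T2), $Z$ is independent of the charge.

### Step 2: the 2–3 move

Number the five vertices as in Section 4. They are distinct in $M$, so we may assume that the five flags are in general position. Choose the charges by (T3).

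For $s\in\mathbb Z_{\ge0}^5$ with $|s|=n-2$ and $0\le j\le4$, let $(s,j)$ be the cell with points $s+[ab]$, where $a,b\ne j$. Its triple comes from the plane $\mathbb C^n/\sum F_i^{s_i}$. Its orientation, real triple and charge are those of the tetrahedron omitting $j$. The old cells are the $(s,j)$ with $j\ge3$ and $s_j=0$. The new cells are those with $j\le2$ and $s_j=0$.

We use two kinds of moves.

- $\mathsf A_s$, for $|s|=n-2$, replaces $(s,3),(s,4)$ by $(s,0),(s,1),(s,2)$. Its central point is $s+[34]$.
- $\mathsf B_r$, for $|r|=n-3$, replaces the three cells $(r+[j],j)$ with $j\le2$ by the two with $j\ge3$. Its central point is $r+[0]+[1]+[2]$.

The data of $\mathsf A_s$ are those of a pentagon move. For $\mathsf B_r$, label the point $r+[a]+[b]+[c]$ by the complement of $\{a,b,c\}$. This preserves the pairs in each cell. The $3\times3$ minors of five vectors in the 3-space $\mathbb C^n/\sum F_i^{r_i}$ equal, up to sign, the complementary minors of five vectors in a plane. So the data of $\mathsf B_r$ are those of an inverse pentagon move.

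Call $s_3+s_4$ the *height* of $s$. Perform all $\mathsf A$ moves of height 0, then all $\mathsf B$ moves of height 0, then all $\mathsf A$ moves of height 1, and so on.

A cell $(s,j)$ with $j\le2$ is created by $\mathsf A_s$. If $s_j>0$, it is later deleted by $\mathsf B_{s-[j]}$. A cell with $j\ge3$ is either old or created by $\mathsf B_{s-[j]}$, and it is later deleted by $\mathsf A_s$. So every move finds its input cells, and exactly the new cells survive.

It remains to check that a central point lies in no other cell when its move is performed. It is not on the boundary of the bipyramid, so only cells $(s',j)$ can contain it.

- Consider $\mathsf A_s$ of height $a$. Any other cell $(s',j)$ containing $s+[34]$ has height $>a$, and has $s_j'>0$ if $j\ge3$. It is created later.
- Consider $\mathsf B_r$ of height $a$. Any other cell containing its central point either has $j\ge3$ and height $\le a$, or has $j\le2$, $s'_j>0$ and height $<a$. It has already been deleted.

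By Lemma 4, $Z$ is unchanged.

### Step 3: the bubble move

The charge conditions at $03$, $13$ and $23$ force the two new tetrahedra to have mirror charges, with $01|23$ as pair 0. Their triples are also mirror images.

Cancel each cell $s$ against its mirror image by Lemma 5, in order of increasing $s_0+s_1$, with $P=s+[23]$ and $Q=s+[01]$. The hypotheses hold for two reasons.

- Each of the five points of $s$ other than $Q$ is already identified with its mirror image. Either it lies on the glued face $023$ or $123$, or it is $s'+[01]$ for an earlier cell $s'$.
- Every other cell containing $P$ has already been cancelled.

We have $Q=Q'$ exactly when $s_2=0$, which happens for $\binom n2$ cells. At the end the two copies of the face $012$ are identified. Discarding points that lie in no cell, we recover the old system. So $[\Sigma']\doteq\mathfrak g^{\binom n2}[\Sigma]$, and $Z$ is unchanged.

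The same cancellations compute the unknot. Take the double of a tetrahedron, with $L=02\cup21\cup13\cup30$. Now $Q=Q'$ exactly when $s_2s_3=0$. Hence $[\Sigma]\doteq\mathfrak g^{(n-1)^2}$ and $Z\doteq1$.

### Step 4: the decoration and the labels

As in [GKT], we use moves to replace a vertex $v$ by a new vertex $v'$.

Let $S$ be the sphere linking $v$, and let $u,u'$ be its two vertices on $L$. The dual graph of $S$ is cubic and loopless. It has no bridge, since $S$ has no loop edge. So it is 2-connected.

By the $st$-numbering theorem [LEC], we can order the triangles of $S$ so that the first contains $u'$, the last contains $u$, and every other triangle has both an earlier and a later neighbour. Initial and final segments of this order are then connected in the dual graph. So each proper initial segment is a disc $D'$, separated from the complementary disc $D$ by a simple closed curve $C$.

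Replace the cone $v*S$ by
$$v'*D'\ \cup\ vv'*C\ \cup\ v*D,$$
with $L$ running through $u',v',v,u$. This is an H-triangulation.

When $D'$ is one triangle, it arises from $\mathcal T$ by a bubble move and a 2–3 move. Enlarging $D'$ by a triangle attached along one edge is a 2–3 move. Enlarging it by a triangle attached along two edges $ab,bc$ is a 3–2 move about $vb$. This is allowed because $b\ne u$: the last triangle contains $u$ and is still in $D$. When $D$ is one triangle, a 3–2 move and an inverse bubble move delete $v$. We end with $\mathcal T$, with $v'$ in place of $v$.

By Steps 1–3, we may therefore replace the flag at $v$ by another generic flag, and $x_v$ by any unused real number, without changing $Z^\nu$. Doing this at each vertex shows that $Z^\nu$ agrees on a dense set of pairs of decorations. Any two labellings can be compared through a third one disjoint from both. Since $Z^\nu$ is continuous on generic decorations, it is independent of the decoration and of the labels.

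Together with (T1), this proves invariance. Conjugating $\rho$ and the flags simultaneously changes no triple.

### Step 5: regularity

Fix flags at one lift of each vertex. The representations for which the resulting decoration is generic form a Zariski open set, and these sets cover the representation variety. Over such a set, the choices of a root and of the vectors $\psi$ form a finite étale cover. The function $Z^\nu$ is regular on this cover and constant on its fibres. Hence it is regular. It is conjugation invariant, so it descends to the character variety. ∎

## 7. Proof of Theorem B

### Karemera's state sum

Order the vertices of $\mathcal T$. Represent $\Phi$ by a cocycle $p_{ij}$ that is nonzero on every edge. Each face carries a space $\mathcal V$ of dimension $N^2$. We write the operators of [Kar] in bold.

In an ordered tetrahedron put $A=01|23$, $B=02|13$, $C=03|12$ and $z=p_{01}p_{23}/(p_{02}p_{13})$. A positive tetrahedron carries, up to $\doteq$, the operator
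$$\mathbf R_2^{c_C/2}\mathbf R_1^{-c_A/2}\,\mathbf S(z)\,\mathbf L_2^{-c_A/2}\mathbf R_2^{-c_C/2}:\ \mathcal V_{013}\otimes\mathcal V_{123}\to\mathcal V_{012}\otimes\mathcal V_{023},\tag{7.1}$$
where
$$\mathbf S(z)=\Psi_z(\mathbf E)\Psi_z(\mathbf F)\Psi_z(\mathbf G)\Psi_z(\mathbf H)\,\mathbf Q,\qquad\mathbf Q=\tfrac1N\sum_{a,b}\omega^{-ab}(\mathbf U^t\mathbf V)^a\otimes\mathbf X^b .$$
A negative tetrahedron carries the inverse of (7.1) with $c_A,c_C$ replaced by $-c_A,-c_C$. The number $K_N$ is $N^{-2|V|}$ times the contraction of these tensors.

These are the conventions of [GKT], from which the invariance theorem of [Kar] is deduced. The final displayed weight in [Kar] must be read accordingly: its charge indices correspond to numbering the vertices from 1, and its source and target are those of the $6j$-symbol in [Kar, §5].

### Linear data

Define Weyl operators $\mathbf T_v$ on $\mathcal V$, for $v\in\mathbb Z_N^4$, by assigning $\mathbf X$, $\mathbf Y$, $q^{-1}\mathbf U\mathbf V^{-1}$, $\mathbf U^t\mathbf V$ to the standard basis $f_1,\dots,f_4$. The nonzero brackets are
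$$\langle f_2,f_1\rangle=\langle f_4,f_1\rangle=\langle f_3,f_2\rangle=1$$
and their opposites. Conjugation by $\mathbf Q$ implements
$$\theta(v,v')=\big(v-(v'_2+v'_4)f_4,\ v'+v_1f_1\big).$$

Attach the following vectors $o_P$ to the seven points of an ordered face. The last five columns give $\langle o_P,o_{P'}\rangle$ for the indicated $P'$.

| $P$ | $o_P$ | 201 | 102 | 210 | 120 | 111 |
|---|---|---|---|---|---|---|
| 210 | $(0,1,0,0)$ | $1$ | $0$ | $0$ | $-t^2$ | $-1$ |
| 120 | $(0,-1,t^2,-t)$ | $0$ | $0$ | $t^2$ | $0$ | $1$ |
| 201 | $(1,-1,0,0)$ | $0$ | $t^2$ | $-1$ | $0$ | $1$ |
| 102 | $(t,1,t,t)$ | $-t^2$ | $0$ | $0$ | $0$ | $-1$ |
| 021 | $(-1,1,-1,-1)$ | $0$ | $0$ | $0$ | $1$ | $-1$ |
| 012 | $(-t,-1,-t,1)$ | $0$ | $-1$ | $0$ | $0$ | $1$ |
| 111 | $(0,0,1,0)$ | $-1$ | $1$ | $1$ | $-1$ | $0$ |

We have $\mathbf U=q^{-t}\mathbf T_{(0,0,-t,-t)}$ and $\mathbf V=q^{t^2}\mathbf T_{(0,0,t^2,-t)}$. The definitions
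$$\mathbf E=-\mathbf Y_1^{-1}\mathbf X_1\mathbf Y_2,\quad\mathbf F=\mathbf U_1^{-1}\mathbf X_1^{t+1}\mathbf V_2\mathbf E^{-1},\quad\mathbf G=\mathbf U_2\mathbf V_2^{-1}\mathbf F,\quad\mathbf H=\mathbf U_1\mathbf V_1^{-1}\mathbf E$$
then show that these four operators are $-q^{-1}\mathbf T_{g_j}$, where
$$g_1=(o_{201},o_{210}),\quad g_2=(o_{102},o_{120}),\quad g_3=g_2+(0,o_{111}),\quad g_4=g_1+(o_{111},0).$$

Match $j=1,2,3,4$ with the cells $[0],[2],[3],[1]$. In every cell let $B$ be pair 0. The order of the pairs is then $(B,C,A)$ in a positive tetrahedron and $(B,A,C)$ in a negative one.

For arbitrary $\psi_j\in H_1$, put $\phi_j(k)=q^{-k^2}\psi_j(-k)$ and
$$\mathbf S^+[\psi]=\phi_1(\mathbf T_{g_1})\cdots\phi_4(\mathbf T_{g_4})\,\mathbf Q,\qquad\mathbf S^-[\psi]=\mathbf Q^{-1}\psi_4(\mathbf T_{g_4})\cdots\psi_1(\mathbf T_{g_1}).$$
Here $\phi(\mathbf T)$ acts as $\phi(k)$ on the $\omega^k$-eigenspace of $\mathbf T$. Contracting these tensors over $\mathcal T$ defines a covector $\mathcal K$ on $H_1^{\otimes\mathcal C}$. It does not depend on $\Phi$.

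### The covector $\mathcal K$ is a multiple of $\Gamma_{\Lambda,\Xi}$

Let $\lambda_j=a_jA+b_jB$. Up to a phase, $T_{\lambda_j}$ changes $\phi_j(k)$ to $\omega^{-b_jk}\phi_j(k-a_j)$. Moving $\mathbf T_v$ through the four factors shows that
$$\mathbf T_v\,\mathbf S^+[T_\lambda\psi]\doteq\mathbf S^+[\psi]\,\mathbf T_{v'},\tag{7.2}$$
provided that the sequence $v^0=v$, $v^j=v^{j-1}-b_jg_j$ satisfies
$$\langle v^{j-1},g_j\rangle=a_j\quad(1\le j\le4),\qquad v^4=\theta v'.\tag{7.3}$$
Taking inverses gives the corresponding relation for $\mathbf S^-$.

For a point $P$ of the tetrahedron, take $\lambda=\partial P$. Let $v$ and $v'$ have component $o_P$ on each face containing $P$, and 0 on the other faces. Then (7.3) holds in all sixteen cases, by the table.

For an edge point $2[i]+[l]$, the only nonzero $\lambda_j$ is in the cell $[i]$ and is the pair containing $il$. The vector $\theta v'$ equals $v$, $v-g_j$ or $v+g_j$, according as this pair is $A$, $B$ or $C$. For the face points the data are:

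| $P$ | $\lambda$ | $v^0,\dots,v^4$ |
|---|---|---|
| 1110 | $(C,A,0,B)$ | $g_4-g_1,\ g_4,\ g_4,\ g_4,\ 0$ |
| 1011 | $(A,C,B,0)$ | $g_3-g_2,\ g_3-g_2,\ g_3,\ 0,\ 0$ |
| 1101 | $(B,0,A,C)$ | $0,\ -g_1,\ -g_1,\ -g_1,\ g_4-g_1$ |
| 0111 | $(0,B,C,A)$ | $0,\ 0,\ -g_2,\ g_3-g_2,\ g_3-g_2$ |

The face operators cancel in the contraction, so $\mathcal KT_{\partial P}=\omega^a\mathcal K$ for some $a$. Conjugating by parity on every face shows that $\mathcal K$ is parity invariant. This forces $\mathcal KT_{\partial P}=\mathcal K$. By Lemma 6 the $\partial P$ generate $\Lambda/N\Lambda$. Hence $\mathcal K=\kappa\,\Gamma_{\Lambda,\Xi}$ for a scalar $\kappa$.

### The scalar $\kappa$

The $g_j$ span a free submodule $G\subset\mathbb Z_N^8$ of rank 4. Let each $\phi_j$ run through the orthonormal basis $N^{-1/2}\omega^{bk}$, $b\in\mathbb Z_N$. Then $\mathbf S^+$ runs, up to phases, through the Hilbert–Schmidt orthonormal operators $N^{-2}\mathbf T_g\mathbf Q$, $g\in G$. The orthogonal projection onto their span is
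$$O\mapsto N^{-4}\sum_{v\in G^\perp}\mathbf T_v\,O\,\mathbf T_{\theta^{-1}v}^{-1}.$$
Negative tetrahedra are treated in the same way.

In $\|\mathcal K\|^2$, each face therefore contributes $\operatorname{tr}(\mathbf T_o\mathbf T_{o'}^{-1})=N^2\delta_{o,o'}$, and each tetrahedron contributes $N^{-4}$. These powers cancel. So $|\kappa|^2$ counts the choices of one element of $G^\perp$ per tetrahedron that match on all faces.

The three edge points nearest to a vertex of a tetrahedron have $\sum\partial P=0$. By (7.3) they give an element of $G^\perp$. Its component on each face at that vertex is one of the corner vectors
$$o_{210}+o_{201}=f_1,\qquad o_{120}+o_{021}=(-1,0,t^2-1,t^2),\qquad o_{102}+o_{012}=-t^2f_4 .$$
These are independent, because $t$ is a unit and $(t^2-1)(t-1)=3$ is a unit. So the four vertex elements form a basis of $G^\perp$. Matching on faces means that their coefficients depend only on the vertex of $\mathcal T$. Thus $|\kappa|^2=N^{|V|}$.

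The group $Sp(J)$ is generated by the stabilizer of $\Lambda_0$ and copies of $R$. By (W) and (2.3), $\kappa$ is therefore $\doteq$ a rational number, times a power of $\mathfrak g$, times a sum $\sum_x\omega^{Q(x)}$ for a quadratic form $Q$ over $\mathbb Z_N$. The square of such a Gauss sum is rational. Hence $\kappa/\mathfrak g^{|V|}$ is a root of unity in $\mathbb Q(\omega)$. That is,
$$\kappa\doteq\varepsilon\,\mathfrak g^{|V|},\qquad\varepsilon=\pm1,$$
and $\varepsilon$ does not depend on $\Phi$.

### The vectors

Write $p_{ij}=\tilde x_j-\tilde x_i$ on $\widetilde{\mathcal T}$. Decorate $\rho_\Phi$ by the osculating flags at the points $\tilde x_i$, and take the real root $\eta$.

Put $\phi(k)=\Psi_z(-q^{-1}\omega^k)$. The functional equation of $\Psi_z$ reads
$$\phi(k)/\phi(k+1)=(1-z)^{1/N}+q\,z^{1/N}\omega^k .$$
With the normalization of [Kar], $\prod_k\phi(k)$ is a root of unity. It is also a rational function on the Fermat curve, and it tends to 1 as $z\to0$. So it equals 1.

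Thus $1/\phi$ is the vector (3.1) for a cell of a negative tetrahedron with charge $(1,0,0)$. By Lemma 2(5), $\mathbf S(z)^{\pm1}\doteq\mathbf S^\pm[\psi]$ when all four cells have this charge.

On a face $ijk$, the formulas of [Kar, §4.3] say
$$\mathbf R^{1/2}\doteq(p_{ij}/p_{ik})^{4h/N}\,\mathbf T_{o_{021}+o_{012}+o_{111}/2},\qquad\mathbf L^{1/2}\doteq(p_{jk}/p_{ik})^{4h/N}\,\mathbf T_{-o_{210}-o_{120}-o_{111}/2}.$$
The scalar factors in (7.1) multiply to $m_0^{4h/N}$, which is the normalization (3.1) for four cells.

Now sum the linear relations (7.3) with weights $P_2P_3$, and with weights $P_1P_2$, and use (5.1). This shows that the Weyl operators in (7.1) apply $T_{(c_AC-c_CA)/2}$ to each $\psi_j$. That operator multiplies $w_A,w_B,w_C$ by $q^{c_A},q^{c_B-1},q^{c_C}$. So it produces the vectors with charge $c$. In a negative tetrahedron both this translation and the symplectic form change sign, with the same result.

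Therefore
$$K_N\doteq N^{-2|V|}\kappa\,[\Sigma]\doteq\varepsilon\,\mathfrak g^{-3|V|}[\Sigma]=\varepsilon N^{-4}Z_{3,N}(M,L,\rho_\Phi).$$

Finally, $\rho_{a\Phi}$ is conjugate to $\rho_\Phi$ for $a\ne0$, and tends to the trivial representation as $a\to0$. The last assertion follows from the continuity of $Z^N$. ∎

## 8. Proof of Theorem C

Triangulate $S^3$ as the join of two $2p$-gons with vertices $u_i$ and $v_j$. Divide by the shift $(i,j)\mapsto(i+2,j+2)$. This gives an H-triangulation of $(M,L)$ with four vertices.

In each tetrahedron let pair 0 consist of the two polygon edges. Put charge 1 on $u_iv_j|u_{i+1}v_{j+1}$ and 0 on the other pairs. Any two charges on $\mathcal T$ have the same total at each point, so they differ by $\langle\lambda,\cdot\rangle$ with $\lambda\in\Lambda$. By Lemma 3 we may use this charge to compute $|Z|$, whatever its class.

The *level* of a point is the sum of its coordinates on the first polygon. For $0<j<n$, the points of level $j$ in $S^3$ form a toroidal grid of size $2pj\times2p(n-j)$. The cells correspond to the squares of these grids, and pairs 1 and 2 are the diagonals.

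**A degeneration.** Take general flags, and apply $\operatorname{diag}(\tau,\tau^2,\dots,\tau^n)$ to those on the first polygon. This preserves equivariance. At level $j$, Laplace expansion gives
$$\Delta=\tau^{j(j+1)/2}\big(\pm ab+O(\tau)\big).$$
Here $a$ and $b$ are nonzero functions of the first and second grid coordinate respectively. The deck generator multiplies $a$ by $\pm d_1\cdots d_j$, and $b$ by the inverse up to sign.

As $\tau\to0^+$, we get $X_0/X_1\to0$ in every cell. Choose a root continuously in $\tau$. In the cell $s$ we have $w_0\to\omega^{-k_s}$ for some $k_s$, and $|m_0|\sim|w_1|^{-N}\to0$. The recursion gives
$$\psi(k_s-i)\sim\psi(k_s)\,w_1^{-i}\prod_{l=1}^i(1-\omega^{-l})^{-1}\qquad(0\le i<N).$$
Since $\prod_{l=1}^{N-1}|1-\omega^l|^{N-l}=N^{N/2}$, the normalization (3.1) forces $|\psi(k_s)|\to\sqrt N$. All other entries tend to 0.

Let bars denote reduction mod $N$. We have $\Gamma^*\Gamma=N^{-|\mathcal C|}\sum_{\lambda\in\bar\Lambda}T_\lambda$. By Theorem A, $|[\Sigma]|$ is independent of $\tau$. Passing to the limit gives
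$$\big|[\Sigma]\big|^2=\sum_{\lambda\in\bar\Lambda\cap\bar\Lambda_0}\omega^{\lambda\cdot k}.$$
Now $(\bar\Lambda\cap\bar\Lambda_0)^\perp=\bar\Lambda+\bar\Lambda_0$. So this sum is $|\bar\Lambda\cap\bar\Lambda_0|$ if some root has all $k_s=0$, and it is 0 otherwise.

**When such a root exists.** By (5.2) and Lemma 6, the roots are exactly those obtained from $N$th roots of the numbers $\Delta(P)\in\mathbb C^*/\{\pm1\}$, for $P\in\mathcal P$.

The condition $k=0$ says that, on each grid, the leading coefficients of these $N$th roots factor as $a'b'$, with $a'^N=a$ and $b'^N=b$. The product $a'b'$ must be deck invariant. So the deck generator must multiply $a'$ by a constant $\vartheta$ with $\vartheta^p=1$ and $\vartheta^N=d_1\cdots d_j$ in $\mathbb C^*/\{\pm1\}$. Conversely, such a $\vartheta$ provides $a'$ and $b'$.

As $N$ is odd, these $\vartheta$ exist for all $j$ exactly when every $d_i$ is the $N$th power of a $p$th root of unity.

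**The count.** For $f:\mathcal P\to\mathbb Z_N$, we have $\partial f\in\bar\Lambda_0$ exactly when $f$ is, on each grid, a sum of functions of the two coordinates. The deck generator changes these two functions by opposite constants killed by $p$. This gives $N^{2n-1}\gcd(p,N)$ choices for each of the $n-1$ grids.

The $4(n-1)$ points of levels 0 and $n$ are unconstrained, and $|\ker\partial|=N^{4(n-1)}$. Hence
$$|\bar\Lambda\cap\bar\Lambda_0|=\big(N^{2n-1}\gcd(p,N)\big)^{n-1}.$$
By (5.3), $|Z|^2=N^{-(n-1)^2}|[\Sigma]|^2$. This gives the stated value. ∎
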